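\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{e^{it\sqrt{-\Delta}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the endpoint maximal estimates]
{A short proof of the endpoint maximal estimates for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35L05, Secondary 42B37}
\keywords{Wave operator, maximal estimate, Stein--Tomas theorem}

\begin{abstract}
Using bilinear restriction estimates for the cone, Cho--Lee--Li proved that
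$f\mapsto\sup_{0<t<1}|\U f|$ maps $H^s(\R^d)$ to $L^q(\R^d)$ at the critical
regularity when $2<q<\infty$ and $q\ne 2(d+1)/(d-1)$. We deduce their theorem
from the Stein--Tomas theorem in about a page, by means of the exponential
series and H\"older's inequality. Run in mixed norms, the same argument covers
the excluded exponent, which was recently settled by An--Li--Wang and by
Lee--Zhao.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. Solutions of the wave equation $\partial_t^2u=\Delta u$ on
$\R^d\times\R$ are built from the propagator
\[
\U f(x)=(2\pi)^{-d}\int_{\R^d}e^{i(x\cdot\xi+t|\xi|)}\widehat f(\xi)\,d\xi,
\]
and their pointwise behavior for small times is controlled by the maximal
function
\[
\M f(x)=\sup_{|t|\le1}|\U f(x)|.
\]
The purpose of this note is to give a short proof of the $L^q$ bounds for $\M$
at the critical Sobolev regularity.

\subsection{Local in time estimate}
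The question is for which $q$ and $s$ one has
\begin{equation}\label{max}
\|\M f\|_{L^q(\R^d)}\le C\|f\|_{H^s(\R^d)}.
\end{equation}
By time translation, it makes no difference whether the supremum is taken over
$[-1,1]$ or over $(0,1)$. For $q=2$ the answer is $s>1/2$, by work of Cowling
\cite{Co} and Walther \cite{Wa}. For $2\le q\le\infty$ put
\[
s_c(q)=\max\Big\{\frac{d+1}4-\frac{d-1}{2q},\ \frac d2-\frac dq\Big\},
\qquad q_\circ=\frac{2(d+1)}{d-1}.
\]
The function $s_c$ is strictly increasing, it is affine in $1/q$ on each of
$[2,q_\circ]$ and $[q_\circ,\infty]$, and
\begin{equation}\label{values}
s_c(2)=\frac12,\qquad s_c(q_\circ)=\frac12+\frac1{q_\circ},\qquad
s_c(\infty)=\frac d2.
\end{equation}

Rogers and Villarroya \cite{RV} showed that \eqref{max} is true for $s>s_c(q)$
and false for $s<s_c(q)$. The value $s=s_c(q)$ was reached by Beceanu and
Goldberg \cite{BG} for $d=3$ and $6\le q<\infty$, and then by Cho, Lee and Li
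\cite[Theorem 1.1]{CLL} for all $d\ge2$ and
$q\in(2,\infty)\setminus\{q_\circ\}$. The exponent $q_\circ$ was added
independently by An, Li and Wang \cite{ALW} and by Lee and Zhao \cite{LZ}.
Together these results read as follows.

\begin{theorem}\label{thm:max}
Let $d\ge2$ and $2<q<\infty$. Then
\[
\big\|\sup_{|t|\le1}|\U f|\big\|_{L^q(\R^d)}
\le C_{d,q}\|f\|_{H^{s_c(q)}(\R^d)}.
\]
\end{theorem}

The estimate is false for $q=2$ and for $q=\infty$; see \cite[Section 1.1]{CLL}
and the references there.

The proof in \cite{CLL} goes through sharp $L^p$--$L^q$ local smoothing
estimates. It uses the bilinear cone restriction theorem of Wolff \cite{Wo} and
Tao \cite{Ta}, a Whitney decomposition, and two rounds of Bourgain's summation
trick and real interpolation. In \cite{ALW} and \cite{LZ} the main step is a
maximal estimate for the product of two waves, with a gain in the ratio of
their frequencies. Lee and Zhao obtain it from Tao's theorem and, for $d=2$,
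decoupling. An, Li and Wang show that some gain already follows from two
Strichartz estimates, with separate arguments for $d=2$ and $d\ge3$. Both
papers slice the higher frequency annulus at the scale of the lower frequency
and apply Bernstein's inequality in $t$ to the resulting products.

Here we take the supremum first and multiply afterwards. We cut frequency
space, once, into shells of width one. On such a shell the supremum costs
nothing, because $e^{it|\xi|}$ can be expanded in its power series, and so the
Stein--Tomas theorem bounds the maximal function of each piece. We then square
the sum of these maximal functions. In each product, the factor of lower
frequency is measured with an exponent slightly above $q$ and the other with an
exponent slightly below $q$, which makes the double sum converge. For
$q\ne q_\circ$ this is the entire proof. It involves no bilinear restriction
theory, no space-time estimate, no Sobolev or Bernstein inequality in $t$, and
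no interpolation other than H\"older's inequality. For $q=q_\circ$ we move the
exponents of $x_1$ and of $(x_2,\dots,x_d)$ in opposite directions. Any small
perturbation works, in every dimension.

The ingredients are known; what we contribute is their arrangement. Squaring
and summing a gain in the frequency ratio is the last step of both \cite{ALW}
and \cite{LZ}. The closest work is \cite{ALW}, where the gain also comes from
H\"older's inequality between two linear estimates. Lemma \ref{lem:shell} is
the Euclidean form of Sogge's spectral cluster estimate \cite{So}, whose link
with wave estimates in which the time norm is taken first is familiar from
\cite{MSS,Sm}. Lemma \ref{lem:mixed} is the usual $TT^*$ proof of Strichartz
estimates (see \cite{KT}) with $x_1$ in the role of time, as in \cite{KTZ}.

\subsection{Global time-space estimate}
When $q\ge q_\circ$, the index $s_c(q)$ is the one dictated by scaling. As
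observed in \cite{CLL}, the local estimate then implies a global one.

\begin{corollary}\label{cor:global}
Let $q_\circ\le q<\infty$. For all Schwartz functions $f$,
\[
\big\|\sup_{t\in\R}|\U f|\big\|_{L^q(\R^d)}
\le C_{d,q}\|f\|_{\dot H^{d/2-d/q}(\R^d)}.
\]
\end{corollary}

\subsubsection*{Organization of the paper}
Section \ref{sec:shell} treats a single shell, and Section \ref{sec:sum} sums
over the shells. This completes the proof of the theorem of Cho--Lee--Li. The
rest of Section \ref{sec:proof} contains the case $q=q_\circ$, Corollary
\ref{cor:global}, and an extension to other phases. Constants implicit in
$\lesssim$ and $\sim$ depend only on $d$ and the exponents.

\section{$L^2$--$L^q$ estimates on unit shells}\label{sec:shell}

For an integer $k\ge1$ let $\A_k=\{\xi\in\R^d:k-1\le|\xi|<k\}$.

\begin{proposition}\label{prop:shell}
Let $2\le q\le\infty$. If $g\in L^2$ and $\widehat g$ vanishes outside $\A_k$,
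then
\[
\|\M g\|_q\lesssim k^{s_c(q)-1/2}\|g\|_2.
\]
\end{proposition}

We first prove this with $g$ in place of $\M g$.

\subsection{The estimate at time zero}
Let $Eh(x)=\int_{\Sp}e^{ix\cdot\omega}h(\omega)\,d\sigma(\omega)$, where
$\sigma$ is surface measure. The Stein--Tomas theorem (\cite{To},
\cite[Chapter IX]{St}) states that
\begin{equation}\label{ST}
\|Eh\|_{L^{q_\circ}(\R^d)}\lesssim\|h\|_{L^2(\Sp)}.
\end{equation}
(A proof is included in Section \ref{sec:corner}.)

\begin{lemma}\label{lem:shell}
For $q$ and $g$ as in Proposition \ref{prop:shell},
$\|g\|_q\lesssim k^{s_c(q)-1/2}\|g\|_2$.
\end{lemma}

\begin{proof}
By H\"older's inequality it is enough to check the three exponents in
\eqref{values}. The case $q=2$ is trivial, and
$\|g\|_\infty\le|\A_k|^{1/2}\|\widehat g\|_2\lesssim k^{(d-1)/2}\|g\|_2$. For
$q=q_\circ$, write
\begin{equation}\label{polar}
g(x)=(2\pi)^{-d}\int_{k-1}^kE[\widehat g(r\,\cdot)](rx)\,r^{d-1}\,dr.
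\end{equation}
Since $\frac{d-1}2-\frac d{q_\circ}=\frac1{q_\circ}$, Minkowski's inequality,
\eqref{ST} and the Cauchy--Schwarz inequality give
\[
\|g\|_{q_\circ}\lesssim\int_{k-1}^k r^{1/q_\circ}\,
\|\widehat g(r\,\cdot)\|_{L^2(\Sp)}\,r^{(d-1)/2}\,dr
\le k^{1/q_\circ}\|\widehat g\|_2.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:shell}}
Define $g_n$ by $\widehat{g_n}(\xi)=(|\xi|-k)^n\widehat g(\xi)$. Then
$\widehat{g_n}$ vanishes wherever $\widehat g$ does, and
$\|g_n\|_2\le\|g\|_2$. The power series of $e^{it(|\xi|-k)}$ converges
uniformly on $\A_k$, and $\widehat g\in L^1$. Hence
$\U g(x)=e^{itk}\sum_{n\ge0}(it)^ng_n(x)/n!$ for all $x$ and $t$, so that
\begin{equation}\label{taylor}
\M g(x)\le\sum_{n\ge0}\frac{|g_n(x)|}{n!}.
\end{equation}
Take $L^q$ norms and apply Lemma \ref{lem:shell} to each $g_n$. \qed

\section{Proof of Theorem \ref{thm:max}}\label{sec:proof}

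Fix $q\in(2,\infty)$, and let $s=s_c(q)$ and $f\in H^s$. For $k\ge1$ set
\[
\widehat{f_k}=\mathbf 1_{\A_k}\widehat f,\qquad F_k=\M f_k,\qquad
c_k=k^s\|f_k\|_2.
\]
Then $\sum_kc_k^2\sim\|f\|_{H^s}^2$, and it suffices to prove
\begin{equation}\label{goal}
\Big\|\sum_kF_k\Big\|_q^2\lesssim\sum_kc_k^2.
\end{equation}
Indeed, \eqref{goal} shows that for almost every $x$ the series
$\sum_k\U f_k(x)$ converges uniformly in $|t|\le1$. Its sum is the
representative of $\U f$ that is continuous in $t$, and $\M f\le\sum_kF_k$.

\subsection{The case $q\ne q_\circ$}\label{sec:sum}
Choose $2<q_-<q<q_+<\infty$, on the same side of $q_\circ$ as $q$, with
$1/q_++1/q_-=2/q$. On that side $s_c$ is strictly increasing in $q$ and affine
in $1/q$, so $s_c(q_\pm)=s\pm\eps$ for some $\eps>0$. Write $\|\cdot\|_\pm$ for
the norm of $L^{q_\pm}$. H\"older's inequality and Proposition
\ref{prop:shell} give
\begin{equation}\label{two}
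\|F_jF_k\|_{q/2}\le\|F_j\|_+\|F_k\|_-,\qquad
\|F_k\|_\pm\lesssim k^{-1/2\pm\eps}c_k.
\end{equation}
By the triangle inequality in $L^{q/2}$ and \eqref{two},
\[
\Big\|\sum_kF_k\Big\|_q^2
=\Big\|\sum_{j,k}F_jF_k\Big\|_{q/2}
\le2\sum_{j\le k}\|F_j\|_+\|F_k\|_-
\lesssim\sum_{j\le k}\Big(\frac jk\Big)^{\eps}\frac{c_jc_k}{\sqrt{jk}}.
\]
Since $c_jc_k/\sqrt{jk}\le c_j^2/k+c_k^2/j$, the last sum is at most
\[
\sum_jc_j^2\,j^{\eps}\sum_{k\ge j}k^{-1-\eps}
+\sum_kc_k^2\,k^{-\eps}\sum_{j\le k}j^{-1+\eps}
\lesssim\sum_kc_k^2.
\]
This proves \eqref{goal}, and with it \cite[Theorem 1.1]{CLL}. \qed

\begin{remark}
For $q\ne q_\circ$, it is also shown in \cite{CLL} that $L^q$ may be replaced
by the Lorentz space $L^{q,2}$. To recover this, apply the estimates just
proved, at $q_+$ and $q_-$, to the linear operators
$f\mapsto(\U f)(x)|_{t=t(x)}$, where $t:\R^d\to[-1,1]$ is measurable. Then use
$(H^{s+\eps},H^{s-\eps})_{1/2,2}=H^s$ and
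$(L^{q_+},L^{q_-})_{1/2,2}=L^{q,2}$; see \cite[Chapters 5 and 6]{BL}.
\end{remark}

\subsection{The case $q=q_\circ$}\label{sec:corner}
The summation above used nothing about the norms $\|\cdot\|_\pm$ except
\eqref{two}. The graph of $s_c$ has a corner at $q_\circ$, so we need a
different pair of norms. Write $x=(x_1,x')\in\R\times\R^{d-1}$, and set
\[
\|G\|_{a,b}=\big\|\,\|G(x_1,x')\|_{L^b_{x'}}\big\|_{L^a_{x_1}},\qquad
\Omega=\{\omega\in\Sp:\omega_1\ge d^{-1/2}\}.
\]
The sphere is covered by $2d$ rotated copies of $\Omega$. In particular, the
case $a=b=q_\circ$ of the next lemma gives \eqref{ST}.

\begin{lemma}\label{lem:mixed}
Let $2<a,b<\infty$ and $\frac2a=(d-1)(\frac12-\frac1b)$. If $h$ vanishes
outside $\Omega$, then $\|Eh\|_{a,b}\lesssim\|h\|_{L^2(\Sp)}$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a smooth function on $\Sp$ which equals $1$ on $\Omega$ and
has compact support in $\{\omega_1>0\}$, and let $K=E\chi$. For some
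$\psi\in C_c^\infty(\{|\eta|<1\})$,
\[
K(x_1,x')=\int_{\R^{d-1}}e^{ix'\cdot\eta}\,e^{ix_1\sqrt{1-|\eta|^2}}
\psi(\eta)\,d\eta.
\]
Hence convolution with $K(x_1,\cdot)$ is bounded on $L^2(\R^{d-1})$, uniformly
in $x_1$. It maps $L^1$ to $L^\infty$ with norm $O(|x_1|^{-(d-1)/2})$, by the
stationary phase bound $|K(x)|\lesssim|x|^{-(d-1)/2}$
\cite[Chapter VIII, \S3]{St}. By the Riesz--Thorin theorem, it maps $L^{b'}$ to
$L^b$ with norm $O(|x_1|^{-2/a})$. Thus, for Schwartz functions $G$,
\begin{align*}
\int_{\Sp}|\widehat G|^2\chi\,d\sigma
&=\int_{\R^d}(K*G)\,\overline G\,dx\\
&\lesssim\iint\frac{\|G(x_1,\cdot)\|_{b'}\|G(y_1,\cdot)\|_{b'}}
{|x_1-y_1|^{2/a}}\,dx_1\,dy_1\lesssim\|G\|_{a',b'}^2,
\end{align*}
where the last step is the Hardy--Littlewood--Sobolev inequality on $\R$. Since
$\int Eh\,\overline G\,dx=\int_\Omega h\,\overline{\widehat G}\,d\sigma$, the
lemma follows by duality.
\end{proof}

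Splitting $\widehat f$ into $2d$ pieces and rotating, we may assume that
$\widehat f$ vanishes outside the cone
$\Gamma=\{r\omega:r\ge0,\ \omega\in\Omega\}$. Let $(a,b)$ be as in Lemma
\ref{lem:mixed}, and note that
\[
\|G(r\,\cdot)\|_{a,b}=r^{-\frac1a-\frac{d-1}b}\|G\|_{a,b},\qquad
\frac{d-1}2-\frac1a-\frac{d-1}b=\frac1a.
\]
Using Lemma \ref{lem:mixed} in place of \eqref{ST} in the computation after
\eqref{polar}, we get $\|g\|_{a,b}\lesssim k^{1/a}\|g\|_2$ whenever
$\widehat g$ vanishes outside $\A_k\cap\Gamma$. By \eqref{taylor}, therefore,
\[
\|F_k\|_{a,b}\lesssim k^{1/a}\|f_k\|_2.
\]
For small $\eps>0$ this applies to the two pairs given by
\[
\frac1{a_\pm}=\frac1{q_\circ}\pm\eps,\qquad
\frac1{b_\pm}=\frac1{q_\circ}\mp\frac{2\eps}{d-1}.
\]
Put $\|\cdot\|_\pm=\|\cdot\|_{a_\pm,b_\pm}$. The first inequality in
\eqref{two} is H\"older's inequality in $x'$ and then in $x_1$. The second
holds because $1/a_\pm=s-1/2\pm\eps$ by \eqref{values}. So \eqref{goal} follows
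as in Section \ref{sec:sum}, and Theorem \ref{thm:max} is proved. \qed

\subsection{Proof of Corollary \ref{cor:global}}
Apply Theorem \ref{thm:max} to $f(R\,\cdot)$ and change variables. Since
$s=d/2-d/q$, the powers of $R$ cancel, and
\[
\big\|\sup_{|t|\le R}|\U f|\big\|_q
\lesssim\big\|(R^{-2}+|\xi|^2)^{s/2}\widehat f\,\big\|_2.
\]
Let $R\to\infty$, using monotone convergence on the left and dominated
convergence on the right. \qed

\subsection{Generalization to other phases}
The phase $|\xi|$ entered the proof of Theorem \ref{thm:max} only through
\eqref{taylor}. Let $\phi$ be real and measurable, and suppose that there are
real numbers $B$ and $\lambda_1,\lambda_2,\dots$ with $|\phi-\lambda_k|\le B$
on $\A_k$ for every $k$. Then \eqref{taylor} holds for $e^{it\phi(D)}$ with
$\widehat{g_n}=(\phi-\lambda_k)^n\widehat g$, and $\|g_n\|_2\le B^n\|g\|_2$.
Hence Theorem \ref{thm:max} holds for $e^{it\phi(D)}$, with constant
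$C_{d,q}e^B$. This covers the Klein--Gordon propagator and, more generally,
every $\phi(\xi)=|\xi|+O(1)$, without the derivative bounds assumed in
\cite[(G2)]{CLL}.

\end{document}
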